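\documentclass[12pt,leqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimhyp}{\dim_{\mathrm{hyp}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Hausdorff dimension of Julia sets of Newton maps]
{On the Hausdorff dimension of the Julia set of a transcendental Newton map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37F10 (primary), 30D05, 30D35, 37F35 (secondary)}

\begin{document}
\begin{abstract}
We prove that the Julia set of Newton's method has Hausdorff dimension
greater than~$1$ for every entire function of finite order with infinitely
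many zeros. The same holds for every transcendental meromorphic function of
finite order which has three attracting periodic points and a pole that is
not omitted. No assumption is made on the singular values.
\end{abstract}
\maketitle

\section{Introduction and results}
Let $g$ be meromorphic in the plane. The Fatou set $F(g)$ is the largest open
set on which the iterates $g^n$ are defined and normal, and we call
$J(g)=\C\setminus F(g)$ the Julia set. We write $\dim X$ for the Hausdorff
dimension of~$X$. The hyperbolic dimension $\dimhyp g$ is the supremum of
$\dim\Lambda$ over all compact sets $\Lambda\subset\C$ with
$g(\Lambda)\subset\Lambda$ on which $|(g^n)'|>1$ for some~$n$. Such sets lie
in the Julia set, so that $\dim J(g)\geq\dimhyp g$.

For rational functions, the boundary of a simply connected attracting basin
is either analytic or has dimension greater than~$1$. Results of this kind are
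due to Zdunik~\cite{Zdunik}, Hamilton~\cite{Hamilton95} and
Przytycki~\cite{Przytycki}. They apply in particular to the Newton map
\[
N_f(z)=z-\frac{f(z)}{f'(z)}
\]
of a polynomial~$f$.

The transcendental case is different. Hamilton~\cite{Hamilton96} found
meromorphic functions whose Julia set is a rectifiable curve but not a line,
and Bishop~\cite{Bishop} constructed an entire function whose Julia set has
dimension~$1$. Stallard~\cite{Stallard} proved that $\dim J(g)>1$ if $g$ is
transcendental entire and has a bounded set of singular values. More generally,
Bara\'nski, Karpi\'nska and Zdunik~\cite{BKZ} proved that $\dimhyp g>1$ if $g$
has a logarithmic tract over~$\infty$. These hypotheses provide large disks on
which the inverse branches of $g$ are univalent.

Here we consider the question whether $\dim J(N_f)>1$ if $f$ is entire and
$N_f$ is transcendental. The set $J(N_f)\cup\{\infty\}$ is connected by a
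theorem of Bara\'nski, Fagella, Jarque and Karpi\'nska~\cite{BFJK}. Thus
$\dim J(N_f)\geq 1$, and we know of no better general bound in the literature.
The critical points of $N_f$ include the zeros of $f''$ at which $f'\neq0$,
and there is no control over their orbits. Moreover, the immediate basins of
the zeros of $f$ are unbounded~\cite{MS}, so that their boundaries contain the
essential singularity and the result of~\cite{Przytycki} does not apply. We
answer the question for all functions of finite order.

\begin{theorem}\label{thm1}
Let $f$ be an entire function of finite order with infinitely many zeros. Then
$\dim J(N_f)\geq\dimhyp N_f>1$.
\end{theorem}

In particular, the starting points for which Newton's method does not converge
to a zero form a set of dimension greater than~$1$. Examples are Riemann's
$\xi$-function, $1/\Gamma$, the Airy function and the Bessel function~$J_0$. If
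$f$ has finite order and only finitely many zeros, then $N_f$ is rational, and
the conclusion may fail: for $f(z)=\exp(z^2)$ we have $J(N_f)=\R$.

Theorem~\ref{thm1} is a special case of a result on meromorphic functions. Let
$E(g)$ be the set of points of $\widehat\C=\C\cup\{\infty\}$ whose backward
orbit is finite. For transcendental $g$ it has at most two elements, and
$\infty\notin E(g)$ if $g$ has a pole which is not an omitted value. We also
admit functions with $\infty\in E(g)$, provided that for all large $w$ the
equation $g(z)=w$ has a solution $z=z(w)$ such that
\begin{equation}\label{tame}
|z(w)|\leq |w|^{1/10},\quad |g'(z(w))|\leq |w|^{3/2}
\quad\text{and}\quad \lim_{w\to\infty}z(w)=\infty .
\end{equation}

\begin{theorem}\label{thm2}
Let $g$ be a transcendental meromorphic function of finite order such that
$\infty\notin E(g)$ or \eqref{tame} holds. Suppose that there are $p\in\N$ and
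$z_1,z_2,z_3\in F(g)$ for which the limits
\begin{equation}\label{limits}
\alpha_j=\lim_{n\to\infty}g^{pn}(z_j),\quad j=1,2,3,
\end{equation}
exist in $\widehat\C$ and are distinct. Then $\dimhyp g>1$.
\end{theorem}

Such points $z_j$ exist if the attracting and parabolic cycles of $g$ together
contain at least three points. They also exist if these cycles contain two
points and the iterates tend to $\infty$ in some component of $F(g)$. The number
three is best possible, since for $\lambda>1$ the function $\lambda\tan z$ has
order~$1$, two attracting fixed points and Julia set~$\R$. The theorem also
applies to Newton maps of meromorphic functions. One example is the Riemann
zeta function, which has a critical point between any two consecutive trivial
zeros. We do not know whether finite order is needed in Theorems~\ref{thm1}
and~\ref{thm2}.

The proof of Theorem~\ref{thm2} does not require univalent inverse branches on
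disks of a fixed size. Assuming that $\dimhyp g\leq1$, we construct a measure
$\mu$ on $J(g)$ which is subinvariant under the transfer operator with weight
$1/|g'|$, and we choose $\mu$ extremal among such measures. The operator with
the complex weight $1/g'$ then has at most one independent invariant density.
On the other hand, three distinct limits~\eqref{limits} produce two such
densities. The latter step rests on the following partial fraction expansion,
which is the only place in the proof of Theorem~\ref{thm2} where the order is
used. Put
\[
\psi(z)=\frac1{1+|z|^2}
\quad\text{and}\quad
S(w)=\sum_{g(\zeta)=w}\frac{\psi(\zeta)}{|g'(\zeta)|}\in[0,\infty].
\]

\begin{theorem}\label{thm3}
Let $g$ be a transcendental meromorphic function of finite order~$\rho$. There
is a set $B\subset\C$ with at most $\max\{2,2\rho+1\}$ elements such that if
$w\in\C\setminus B$ and $S(w)<\infty$, then
\begin{equation}\label{expansion}
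\frac1{g(a)-w}-\frac1{g(b)-w}
=\sum_{g(\zeta)=w}\frac1{g'(\zeta)}\left(\frac1{a-\zeta}-\frac1{b-\zeta}\right)
\end{equation}
for all $a,b\in\C\setminus g^{-1}(w)$.
\end{theorem}

The action of transfer operators with complex weights on Cauchy kernels was
studied for polynomials by Levin, Sodin and Yuditskii~\cite{LSY}. Our
construction of the measure follows ideas of Sullivan~\cite{Sullivan} and of
Denker and Urba\'nski~\cite{DU}. The basic facts on the iteration of
meromorphic functions that we use can be found in~\cite{Bergweiler}, and those
from Nevanlinna theory in~\cite{GO}.

\section{The condition at infinity for Newton maps}
In this section $f$ is as in Theorem~\ref{thm1} and $N=N_f$. Then $N$ has
finite order. Every zero of $f$ is an attracting fixed point of~$N$. Hence $N$
is transcendental and \eqref{limits} holds with $p=1$ for any three zeros
of~$f$. The poles of $N$ are the critical points of $f$ which are not zeros. If
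there are infinitely many of them, then $\infty\notin E(N)$. Thus
Theorem~\ref{thm1} follows from Theorem~\ref{thm2} and Lemma~\ref{newton2}
below.

\subsection{Existence of an asymptotic value}
\begin{lemma}\label{newton1}
If $N$ has only finitely many poles, then $f$ has an asymptotic value in
$\C\setminus\{0\}$.
\end{lemma}
\begin{proof}
Suppose not. Let $z_0$ be a zero of $f$ of multiplicity~$m$, and let $\phi$ be
a holomorphic germ with $\phi(0)=z_0$ and $f(\phi(t))=t^m$. If $\phi$ could be
continued along all rays from~$0$, then it would be an entire function of
finite valence and hence a polynomial, and so would~$f$. Thus the continuation
along some ray stops at a point $t_1\neq0$. As $t\to t_1$ along this ray,
$\phi(t)$ tends to $\infty$ or to a critical point $c$ with $f(c)=t_1^m$. The
first case is excluded by our assumption.

So $z_0$ is the endpoint of a lift of the segment from $f(c)$ to $0$ which
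starts at a pole $c$ of $N$ and has no critical point of $f$ in its interior.
There are only finitely many such lifts, but $f$ has infinitely many zeros.
\end{proof}

\subsection{Preimages of large values}
\begin{lemma}\label{newton2}
If $N$ has only finitely many poles, then $g=N$ satisfies~\eqref{tame}.
\end{lemma}
\begin{proof}
A function of finite order with finitely many critical values has only finitely
many asymptotic values~\cite[Corollary~3]{BE}. Hence the asymptotic value
$a\neq0$ given by Lemma~\ref{newton1} is an isolated singular value of~$f$, and
$f^{-1}$ has a logarithmic singularity over~$a$. This means that there is a
univalent function $\Phi$ in a right half-plane with
\[
f(\Phi(t))=a+e^{-t}
\quad\text{and}\quad
\Phi(t)\to\infty\ \text{as}\ \re t\to\infty .
\]
Differentiation gives $N(\Phi(t))=\Phi(t)+(ae^t+1)\Phi'(t)$. For large $t$ in
the sector $|\im t|\leq\re t$, Koebe's distortion theorem yields
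\[
\Phi(t)=O(|t|^2),\quad \frac1{\Phi'(t)}=O(|t|^3),\quad
\frac{\Phi''(t)}{\Phi'(t)}=O\left(\frac1{|t|}\right).
\]
Therefore $N(\Phi(t))=\exp(t+\eta(t))$ there, with a holomorphic function
$\eta(t)=O(\log|t|)$.

Let $w$ be large, let $\log w$ be its principal logarithm and put $L=\log|w|$.
The disk of radius $L/2$ around $\log w$ lies in the sector. By Rouch\'e's
theorem it contains a solution of $t+\eta(t)=\log w$. This solution satisfies
$|t-\log w|=O(\log L)$, so that $\eta'(t)=o(1)$ by Cauchy's estimate. For
$z=\Phi(t)$ we obtain $N(z)=w$ and
\[
|z|=O(L^2),\quad
|N'(z)|=\frac{|w|\,|1+\eta'(t)|}{|\Phi'(t)|}=O(|w|L^3).
\]
Moreover, $z\to\infty$ as $w\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}
\subsection{Estimates for the series}
We put
\[
k(z,\zeta)=\frac1{z-\zeta}\quad\text{if}\ |\zeta|<1,
\qquad
k(z,\zeta)=\frac1{z-\zeta}+\frac1\zeta=\frac{z}{\zeta(z-\zeta)}
\quad\text{if}\ |\zeta|\geq1 .
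\]
Let $dA$ denote area measure. The integral of $1/|z-\zeta|$ over $|z|<r$ is at
most a constant multiple of $r^2/(r+|\zeta|)$. Hence there is an absolute
constant $C$ such that
\begin{equation}\label{area}
\int_{|z|<r}|k(z,\zeta)|\,dA(z)
\leq\frac{Cr^3}{(1+|\zeta|)(r+|\zeta|)}\leq Cr^3\psi(\zeta)
\quad\text{for}\ r\geq1 .
\end{equation}
Suppose that $S(w)<\infty$. Then all $w$-points of $g$ are simple and
\begin{equation}\label{split}
\frac1{g(z)-w}=H_w(z)+Q_w(z),
\quad\text{where}\quad
Q_w(z)=\sum_{g(\zeta)=w}\frac{k(z,\zeta)}{g'(\zeta)}
\end{equation}
and $H_w$ is entire. The identity~\eqref{expansion} says that $H_w$ is
constant. So we let $B$ be the set of all $w$ with $S(w)<\infty$ for which
$H_w$ is not constant.

By \eqref{area} and dominated convergence,
\begin{equation}\label{Q1}
\int_{|z|<r}|Q_w|\,dA=o(r^3)\quad\text{as}\ r\to\infty .
\end{equation}
We also need a bound on circles. Put $\sigma=\rho+1$. The sum of
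$|\zeta|^{-\sigma}$ over the $w$-points with $|\zeta|\geq1$ converges, so the
union $I_w$ of the corresponding intervals
$[|\zeta|-|\zeta|^{-\sigma},|\zeta|+|\zeta|^{-\sigma}]$ has finite measure. Let
$|z|=r\geq2$ with $r\notin I_w$, and let $\zeta$ be a $w$-point. Then
$|k(z,\zeta)|\leq 2r/|\zeta|^2$ if $|\zeta|>2r$, while
\[
|k(z,\zeta)|\leq r|\zeta|^{\sigma-1}\leq \frac{r(2r)^{\sigma+1}}{|\zeta|^2}
\quad\text{if}\ 1\leq|\zeta|\leq2r .
\]
It follows that
\begin{equation}\label{Q2}
Q_w(z)=O(r^{\sigma+2})\quad\text{as}\ |z|=r\to\infty,\ r\notin I_w .
\end{equation}
By \eqref{split} and the first fundamental theorem,
$T(r,H_w)\leq T(r,g)+O(\log r)$ for $r\notin I_w$. Thus the order of $H_w$ is at
most~$\rho$.

\subsection{Completion of the proof of Theorem~\ref{thm3}}
Suppose first that $H_w$ is a nonconstant polynomial. By \eqref{split}
and~\eqref{Q1} we have $g(z)-w=O(1/r)$ in the annulus $r/2<|z|<r$, outside a set
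of area $o(r^2)$. This can happen for at most one value of~$w$.

Now let $w_1,\dots,w_q$, with $q\geq2$, be distinct values for which $H_{w_j}$
is transcendental. It remains to show that $q\leq2\rho$. We argue as in the
proof of the Denjoy--Carleman--Ahlfors theorem. Fix an integer $M>\sigma+2$ and
a constant $K\geq1$ such that $|H_{w_j}|<K$ on the unit circle for all~$j$. Put
\[
u_j(z)=\log^+\frac{|H_{w_j}(z)|}{K|z|^M}\quad\text{for}\ |z|\geq1,
\]
and $u_j(z)=0$ for $|z|<1$. These functions are subharmonic and unbounded, and
$B_j(r)=\max_{|z|=r}u_j(z)$ satisfies $\log B_j(r)\leq(\rho+o(1))\log r$.

Let $I$ be the union of the sets $I_{w_j}$. If $|z|=r\notin I$ is large and
$u_j(z)>0$, then $|g(z)-w_j|\leq 2r^{-M}$ by \eqref{split} and~\eqref{Q2}. Hence
there is an $r_0$ such that for $r\geq r_0$ with $r\notin I$ the sets
$\{\theta\in[0,2\pi):u_j(re^{i\theta})>0\}$ are nonempty and pairwise disjoint.
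In particular, none of them is the whole circle. Their measures $\theta_j(r)$
satisfy $\sum_j1/\theta_j(r)\geq q^2/(2\pi)$. Tsuji's
inequality~\cite[Theorem~III.68]{Tsuji} gives
\[
\log B_j(r)\geq\pi\int_{[r_0,r/2]\setminus I}\frac{dt}{t\,\theta_j(t)}-O(1).
\]
Summing over $j$ we obtain $q(\rho+o(1))\log r\geq\frac12q^2\log r-O(1)$, and
thus $q\leq2\rho$. This proves Theorem~\ref{thm3}.

\subsection{Values close to an exceptional value}
The following consequence of Theorem~\ref{thm3} will be used to bound our
measure near~$E(g)$.

\begin{lemma}\label{nearexc}
Let $g$ be as in Theorem~\ref{thm3}, let $v\in\C$ and $R\geq1$, and suppose that
$g(z)\neq v$ for $|z|\geq R$. Then
\[
\sum_{g(\zeta)=w,\ |\zeta|\geq R}\frac{\psi(\zeta)}{|g'(\zeta)|}>1
\]
for all $w\neq v$ sufficiently close to~$v$.
\end{lemma}
\begin{proof}
Suppose that the sum is at most $1$ along a sequence $w_j\to v$ with
$w_j\neq v$. For large $j$ the $w_j$-points in $|z|\leq R$ are simple and none
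of them lies on $|z|=R$. Thus $S(w_j)<\infty$, and $w_j\notin B$ for large~$j$.
Theorem~\ref{thm3} gives
\[
\frac1{g-w_j}=c_j+A_j+\widetilde Q_j .
\]
Here $c_j$ is a constant, $A_j$ is the sum of the principal parts at the poles
in $|z|<R$, and $\widetilde Q_j$ is the part of the series $Q_{w_j}$ with
$|\zeta|\geq R$.

For $|z|\geq2R$ the function $A_j$ is, up to sign, the Cauchy integral of
$1/(g-w_j)$ over the circle of radius~$R$. It is therefore bounded there,
uniformly in~$j$. By~\eqref{area} the integral of $|\widetilde Q_j|$ over
$|z|<r$ is at most $Cr^3$. As $1/(g-w_j)\to1/(g-v)$ locally uniformly in
$|z|>R$, the sequence $(c_j)$ is bounded. Passing to the limit we find that
\[
\int_{2R<|z|<r}\frac{dA}{|g-v|}=O(r^3).
\]
The mean value inequality now yields $1/(g(z)-v)=O(|z|)$ as $z\to\infty$. Hence
$g$ is rational, a contradiction.
\end{proof}

\section{Auxiliary results for the proof of Theorem~\ref{thm2}}
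Throughout this section $g$ is a transcendental meromorphic function and
$J=J(g)$. We write $D(a,r)$ for the open disk with center $a$ and radius~$r$.

We use two standard facts. The first is that the backward orbit of any point of
$(J\cup\{\infty\})\setminus E(g)$ is dense in~$J$; see~\cite{Bergweiler}. The
second combines Ruelle's inequality, the conformal version of Katok's theorem
and Bowen's formula; see~\cite[Theorems~11.1.1 and~11.6.1, and
Section~9.1]{PU}. We denote the entropy of an invariant measure $m$ by $h(m)$.

\begin{lemma}\label{katok}
Let $g$ be holomorphic in a neighborhood of a compact set $\Lambda\subset\C$
with $g(\Lambda)\subset\Lambda$. Let $m$ be an ergodic invariant probability
measure on $\Lambda$ with $h(m)>0$. Then $\int\log|g'|\,dm>0$, and for every
function $\varphi$ which is continuous near $\Lambda$ and every
$\varepsilon>0$ there is a conformal expanding repeller, arbitrarily close to
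$\Lambda$, on which the pressure of $\varphi$ is at least
$h(m)+\int\varphi\,dm-\varepsilon$. A conformal expanding repeller on which
$-\log|g'|$ has positive pressure has dimension greater than~$1$.
\end{lemma}

Choose an increasing sequence of continuous functions $\chi_k:\C\to[0,1]$ with
compact support in $\C\setminus g^{-1}(\infty)$ which tends to $1$ on this set.
For continuous functions $\phi$ on $J$ we define
\[
\LL_k\phi(w)=\sum_{g(z)=w}\chi_k(z)\min\left\{k,\frac1{|g'(z)|}\right\}\phi(z),
\quad w\in J,
\]
where the preimages are counted with multiplicity. Then $\LL_k\phi$ is
continuous and has compact support. For $\phi\geq0$ it increases with~$k$.

\begin{lemma}\label{radius}
If $\dimhyp g\leq1$, then
$\limsup_{n\to\infty}\|\LL_k^n1\|_\infty^{1/n}\leq1$ for all $k\in\N$.
\end{lemma}
\begin{proof}
Put $X=J\cap\supp\chi_k$ and $\varphi=\log\min\{k,1/|g'|\}$. Then $\varphi$ is
continuous in a neighborhood of~$X$. Suppose that there is an $\varepsilon>0$
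such that $\|\LL_k^n1\|_\infty\geq e^{2\varepsilon n}$ for infinitely many~$n$.

We first pass from preimages to separated sets. Let $c_1,\dots,c_s$ be the
critical points in~$X$, let $d$ be a bound for their local degrees, and choose
$L\in\N$ with $d^{s/L}\leq e^{\varepsilon}$. No $c_i$ is periodic, since
$c_i\in J$. Hence there is an $\eta>0$ such that $g$ is at most $d$-valent in
each disk $D(c_i,2\eta)$, and such that an orbit segment in $X$ visits
$D(c_i,\eta)$ at most once in any $L$ consecutive steps. Choose
$0<\delta\leq\eta$ such that $g$ is univalent in $D(x,\delta)$ for all $x\in X$
outside the disks $D(c_i,\eta)$.

Let $w\in J$ and consider the points $z\in g^{-n}(w)$ for which $g^j(z)\in X$
for $0\leq j<n$. Given one such point~$z$, the number of $z'\in g^{-n}(w)$ with
$|g^j(z')-g^j(z)|<\delta$ for all $j<n$ is at most
$d^{s(n/L+1)}\leq d^se^{\varepsilon n}$, counting multiplicities. We select a
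point $z$ for which $\sum_{j<n}\varphi(g^j(z))$ is largest, discard these
points~$z'$, and repeat. This produces an $(n,\delta)$-separated set $W$ with
\begin{equation}\label{separated}
\sum_{z\in W}\exp\sum_{j<n}\varphi(g^j(z))
\geq d^{-s}e^{-\varepsilon n}\LL_k^n1(w).
\end{equation}

Adjoin an isolated point $*$ to $X$ and put $\varphi(*)=0$. Consider the compact
space of all sequences $(x_j)_{j\geq0}$ in $X\cup\{*\}$ such that
$x_{j+1}\in\{g(x_j),*\}$ if $x_j\in X$, and $x_{j+1}=*$ if $x_j=*$.
By~\eqref{separated}, the function $\varphi(x_0)$ has positive pressure with
respect to the shift. An ergodic measure for the shift is either the point mass
at $(*,*,\dots)$ or is carried by the sequences without~$*$. The variational
principle~\cite[Section~9.3]{Walters} thus gives an ergodic $g$-invariant
probability measure $m$ on the compact set
$\Lambda=\{z:g^j(z)\in X\text{ for all }j\geq0\}$ such that
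\begin{equation}\label{positive}
h(m)+\int\varphi\,dm>0 .
\end{equation}

Next we show that $\int\log|g'|\,dm\geq0$. Otherwise there is a $\tau>0$ with
$\int\log(|g'|+\tau)\,dm<0$. By the ergodic theorem, the products
$\prod_{j<n}(|g'(g^j(x))|+\tau)$ are then bounded for some $x\in\Lambda$. Since
$g'$ is uniformly continuous near~$X$, it follows by induction that the images
of a small disk around $x$ stay in a small neighborhood of~$X$. Thus
$x\in F(g)$, a contradiction.

As $\varphi\leq-\log|g'|$, we deduce from~\eqref{positive} that $h(m)>0$. By
Lemma~\ref{katok} there is a conformal expanding repeller on which $\varphi$,
and hence $-\log|g'|$, has positive pressure. So $\dimhyp g>1$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}
Let $g$ satisfy the hypotheses of Theorem~\ref{thm2}, and assume that
$\dimhyp g\leq1$. We write $E=E(g)$ and work on the locally compact space
$Y=J\setminus E$. For Borel functions $\phi:Y\to[0,\infty]$ we put
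\[
\LL\phi(w)=\sum_{z\in Y,\ g(z)=w}\frac{\phi(z)}{|g'(z)|},\quad w\in Y .
\]
A term with $g'(z)=0$ is understood to be $\infty$ if $\phi(z)>0$, and $0$
otherwise. If $\phi\geq0$ is continuous with compact support in~$Y$, then
$\LL\phi$ is the increasing limit of $\LL_k\phi$. Consequently $\LL$ maps
nonnegative lower semicontinuous functions to lower semicontinuous functions.

\begin{lemma}\label{measure}
There is a nonzero Radon measure $\mu_0$ on $Y$ such that
$\int\psi\,d\mu_0<\infty$ and
\begin{equation}\label{sub}
\int\LL\phi\,d\mu_0\leq\int\phi\,d\mu_0
\end{equation}
for all Borel functions $\phi\geq0$.
\end{lemma}
\begin{proof}
Fix $w_0\in Y$ and a continuous function $\phi_0\geq0$ with compact support in
$Y$ which is equal to $1$ in a neighborhood $D$ of $w_0$ in~$J$. Put
$\theta_k=1+1/k$. By Lemma~\ref{radius}, the formula
\[
\int\phi\,dm_k=c_k\sum_{n=0}^\infty\theta_k^{-n}\LL_k^n\phi(w_0)
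\]
defines a finite measure $m_k$ on~$J$. We choose $c_k>0$ such that
$\int\phi_0\,dm_k=1$. For continuous $\phi\geq0$ and $l\leq k$ we have
\begin{equation}\label{subk}
\int\LL_l\phi\,dm_k\leq\theta_k\int\phi\,dm_k .
\end{equation}

Every $w\in Y$ has a preimage in $D$ under some iterate~$g^n$. Thus, for
some~$l$, the continuous function $\LL_l^n\phi_0$ is positive at~$w$. By
\eqref{subk} the measures $m_k$ are uniformly bounded in a neighborhood of~$w$.
A subsequence therefore converges vaguely on $Y$ to a Radon measure $\mu_0$,
and $\int\phi_0\,d\mu_0=1$. Letting first $k\to\infty$ and then $l\to\infty$ in
\eqref{subk}, we obtain \eqref{sub} for continuous $\phi\geq0$ with compact
support in~$Y$. Both sides of \eqref{sub} are integrals of $\phi$ with respect
to Borel measures, so \eqref{sub} holds for all Borel functions $\phi\geq0$.

It remains to show that $\psi$ is integrable near $\infty$ and near the points
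of~$E\cap J$. Choose $R\geq1$ with $E\cap\C\subset D(0,R)$.

Suppose that $\infty\notin E$. Then some iterate $g^n$ has a pole in~$D$. Every
large $w\in J$ has a preimage $z\in D$ close to this pole, and
$|(g^n)'(z)|=O(|w|^2)$. Hence $\psi(w)=O(\LL^n\phi_0(w))$ as $w\to\infty$, and
$\psi$ is integrable near $\infty$ by~\eqref{sub}.

Suppose instead that \eqref{tame} holds. Then there is an $R'>R$ such that for
$|w|\geq R'$ the point $z=z(w)$ satisfies $R\leq|z|\leq|w|$ and
$\psi(z)/|g'(z)|\geq2\psi(w)$. For $r>R'$ we deduce from \eqref{sub} that
\[
2\int_{R'\leq|w|\leq r}\psi\,d\mu_0\leq\int_{R\leq|z|\leq r}\psi\,d\mu_0 .
\]
So the integral on the left is at most $\int_{R\leq|z|<R'}\psi\,d\mu_0$,
independently of~$r$.

In both cases $\int_{|z|\geq R}\psi\,d\mu_0<\infty$. Finally, let $v\in E\cap J$.
The preimages of $v$ lie in~$E$, so Lemma~\ref{nearexc} applies. Together with
\eqref{sub} it shows that a small punctured neighborhood of $v$ has measure at
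most $\int_{|z|\geq R}\psi\,d\mu_0$.
\end{proof}

We now turn to the operator with complex weights,
\[
\TT\phi(w)=\sum_{z\in Y,\ g(z)=w}\frac{\phi(z)}{g'(z)},
\]
which is defined where $\LL|\phi|(w)<\infty$. For $a,b\in\widehat\C$ we put
\[
K_{a,b}(w)=\frac1{a-w}-\frac1{b-w},
\]
with $1/(\infty-w)=0$. If $a,b\in F(g)$, then there is a constant $C_{a,b}$
with
\begin{equation}\label{Kbound}
|K_{a,b}|\leq C_{a,b}\,\psi\quad\text{on}\ J .
\end{equation}
Let $B$ be the finite set of Theorem~\ref{thm3}. We denote by $Z$ the union of
the forward orbits of the points of $B\cup E\cup\{\alpha_1,\alpha_2,\alpha_3\}$,
these points included. An orbit ends if it reaches~$\infty$.

\begin{lemma}\label{kernels}
Let $w\in Y\setminus Z$. If $\LL^n\psi(w)<\infty$ for all~$n$, then
\begin{equation}\label{identity}
\TT^nK_{a,b}(w)=K_{g^n(a),g^n(b)}(w)
\quad\text{for}\ a,b\in F(g),\ n\in\N .
\end{equation}
In any case,
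\begin{equation}\label{diverge}
\sum_{n=0}^\infty\LL^n\psi(w)=\infty .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that all $\LL^n\psi(w)$ are finite. Since $w\notin Z$, every point
$\zeta$ of the backward orbit of~$w$, including $w$ itself, lies in
$Y\setminus B$. In particular, $S(\zeta)=\LL\psi(\zeta)$, and this is finite.
Theorem~\ref{thm3} says that $\TT K_{a,b}(\zeta)=K_{g(a),g(b)}(\zeta)$ for all
such $\zeta$ and all $a,b\in F(g)$. Now \eqref{identity} follows by induction,
all series being absolutely convergent by~\eqref{Kbound}.

From \eqref{limits}, \eqref{Kbound} and~\eqref{identity} we obtain
\[
C_{z_1,z_2}\liminf_{n\to\infty}\LL^{pn}\psi(w)
\geq|K_{\alpha_1,\alpha_2}(w)|>0,
\]
which gives~\eqref{diverge}.
\end{proof}

Next we choose the extremal measure. Put $P=\LL^p$ and
$\Psi=\sum_{j=0}^{p-1}\LL^j\psi$, so that \eqref{diverge} takes the form
\begin{equation}\label{diverge2}
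\sum_{n=0}^\infty P^n\Psi(w)=\infty\quad\text{for}\ w\in Y\setminus Z .
\end{equation}
For a measure $\mu$ on $Y$ we define $P^*\mu$ by
$\int\phi\,d(P^*\mu)=\int P\phi\,d\mu$. Let $\KK$ be the convex cone of all
Radon measures $\mu$ on $Y$ with
\[
P^*\mu\leq\mu\quad\text{and}\quad\int\Psi\,d\mu<\infty .
\]
It contains the measure $\mu_0$ of Lemma~\ref{measure}. The convex set
$\{\mu\in\KK:\int\Psi\,d\mu\leq1\}$ is vaguely bounded, since $\Psi\geq\psi$. It
is vaguely closed, since $\Psi$ is lower semicontinuous, and so is $P\phi$ for
continuous $\phi\geq0$ with compact support. Hence it is compact, and by the
Krein--Milman theorem it has an extreme point $\mu\neq0$. We fix this measure.
It has the following property:
\begin{equation}\label{extreme}
\text{if $\nu\in\KK$ and $c\mu-\nu\in\KK$ for some $c>0$, then $\nu$ is a
multiple of $\mu$.}
\end{equation}

\begin{lemma}\label{atoms}
The measure $\mu$ has no atoms. In particular, $\mu(Y\cap Z)=0$.
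\end{lemma}
\begin{proof}
Suppose that $\mu(\{w\})>0$. The backward orbit of $w$ is infinite, and all but
at most two values have infinitely many preimages. Thus there are $n\in\N$ and
$w'\in g^{-(pn-1)}(w)$ such that $g^{-1}(w')$ is infinite. A forward orbit
contains at most two points of $g^{-1}(w')$, and at most one point of
$g^{-1}(w')$ is periodic. As $Z$ consists of finitely many orbits, there is a
nonperiodic point $w_1\in Y\setminus Z$ with $g^{pn}(w_1)=w$.

The inequality $P^*\mu\leq\mu$ implies that $\mu(\{w_1\})>0$. Since the sets
$g^{-pj}(w_1)$ are pairwise disjoint, it also implies that
\[
\mu(\{w_1\})\sum_{j=0}^\infty P^j\Psi(w_1)
\leq\sum_{j=0}^\infty\int_{g^{-pj}(w_1)}\Psi\,d\mu\leq1 .
\]
This contradicts~\eqref{diverge2}.
\end{proof}

Since $|\TT^p\phi|\leq P|\phi|$ and $P^*\mu\leq\mu$, the operator $T=\TT^p$ acts
on the complex space $L^1(\mu)$ with norm at most~$1$. Let $T^*$ be its adjoint
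on $L^\infty(\mu)$, and put
\[
V=\{h\in L^\infty(\mu):T^*h=h\}.
\]

\begin{lemma}\label{upper}
The complex vector space $V$ has dimension at most~$1$.
\end{lemma}
\begin{proof}
Let $h\in V\setminus\{0\}$ and $\nu=|h|\mu$. Write $h=u|h|$ with $|u|=1$. For
$\phi\geq0$ in $L^1(\mu)$ we have
\[
\int\phi\,d\nu=\int\phi\,\overline u\,h\,d\mu
=\int T(\phi\overline u)\,h\,d\mu\leq\int P\phi\,d\nu .
\]
So $\lambda=P^*\nu-\nu$ is a nonnegative measure. With $c=\|h\|_\infty$ we have
$(P^*)^n\nu\leq c\mu$ for all~$n$. Hence $\lambda\leq c\mu$ and
\[
\int\sum_{j=0}^{n-1}P^j\Psi\,d\lambda
=\int P^n\Psi\,d\nu-\int\Psi\,d\nu\leq c
\]
for all~$n$. By \eqref{diverge2} and Lemma~\ref{atoms} this forces $\lambda=0$.
Thus $P^*\nu=\nu$, so that both $\nu$ and $c\mu-\nu$ belong to~$\KK$. It follows
from \eqref{extreme} that $|h|$ is constant almost everywhere.

Now let $h_1,h_2\in V\setminus\{0\}$. Then $h_1$, $h_2$, $h_1+h_2$ and
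$h_1+ih_2$ all have constant modulus. Therefore $h_1\overline{h_2}$ is constant,
and $h_1$ is a constant multiple of~$h_2$.
\end{proof}

\begin{lemma}\label{lower}
The space $V$ has dimension at least~$2$.
\end{lemma}
\begin{proof}
Choose a compact set $X\subset Y\setminus\{\alpha_1,\alpha_2,\alpha_3\}$ with
$\mu(X)>0$, and let $h\in L^\infty(\mu)$ vanish outside~$X$. The averages
$\frac1n\sum_{l=0}^{n-1}(T^*)^lh$ are bounded in $L^\infty(\mu)$. Let
$\widetilde h$ be a weak-$*$ cluster point of this sequence. Then
$\widetilde h\in V$.

Every function $\LL^n\psi$ is $\mu$-integrable, because $\mu\in\KK$. By
Lemma~\ref{atoms}, the identity \eqref{identity} thus holds almost everywhere.
For $j=1,2$ we obtain
\[
\int K_{z_j,z_3}\,(T^*)^nh\,d\mu
=\int_X K_{g^{pn}(z_j),g^{pn}(z_3)}\,h\,d\mu .
\]
By \eqref{limits}, the kernel on the right tends to $K_{\alpha_j,\alpha_3}$
uniformly on~$X$. Hence
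\begin{equation}\label{moments}
\int K_{z_j,z_3}\,\widetilde h\,d\mu=\int_XK_{\alpha_j,\alpha_3}\,h\,d\mu
\quad\text{for}\ j=1,2 .
\end{equation}

As $\alpha_1,\alpha_2,\alpha_3$ are distinct, the rational functions
$K_{\alpha_1,\alpha_3}$ and $K_{\alpha_2,\alpha_3}$ are linearly independent.
Since $\mu$ has no atoms, they are also linearly independent in $L^1(X,\mu)$.
So the two numbers on the right of \eqref{moments} can be prescribed
arbitrarily by a suitable choice of~$h$. The two integrals on the left
therefore define a linear map of $V$ onto~$\C^2$.
\end{proof}

Lemmas~\ref{upper} and~\ref{lower} contradict each other. Thus $\dimhyp g>1$.
This proves Theorem~\ref{thm2}, and with it Theorem~\ref{thm1}.

\end{document}
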